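# Sharp Bounds on the Soliton Content of Discrete Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitons in a finite set of complex data, defined by the focusing Ablowitz–Ladik problem, are shown to obey a family of *explicit inequalities* that involve only the moduli of the data. Each point contributes at most what it would contribute inside a long constant wave train, so the bounds are *optimal at every amplitude*. In particular, the soliton amplitudes add up to at most half the squared $\ell^2$ norm. For the Zakharov–Shabat problem, every moment of order $\gamma\ge1$ of the soliton amplitudes is bounded with the semiclassical constant.

***Introduction.*** The spectral transform separates a solution of the focusing nonlinear Schrödinger equation [1], or of its lattice version [2], into solitons and radiation. For finitely many samples, Boiti, Leon and Pempinelli [3] obtained this transform as an explicit rational function generated by a recursion. The solitons are then the roots of a polynomial, which they analyzed for two-point data and for a truncated soliton. Fast algorithms now compute that polynomial for long data [4]. Its roots, however, depend on all the phases, and the formula does not show how strong the solitons of a signal of given intensity can be.

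The sharp result we know in this direction is the trace inequality, which follows from the nonlinear Plancherel identity [5] and controls only the first moment of the soliton parameters. In the continuum one also has the Klaus–Shaw threshold for the existence of a soliton [6], and weighted eigenvalue sums with unspecified constants for general non-self-adjoint Dirac operators [7].

The model for a fuller answer is the Lieb–Thirring inequality for $-d^2/dx^2-V$. It holds with the semiclassical constant for moments of order at least $3/2$, and not below [8]. The optimal constants below $3/2$ were found recently [9], and sharp lattice versions exist for self-adjoint Jacobi matrices [10]. The focusing problem is not self-adjoint, so these results do not apply to it directly.

We prove two results. The first, (3), is an exact semiclassical bound for discrete data of any length, amplitude and phase. The second, (5), is its continuous counterpart, which holds even in the range where the Schrödinger inequality loses the semiclassical constant.

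Several tools are borrowed. Majorization was used for complex potentials in [11]. Inequality (15) is a whole-line form of the Kesten–McKay and Hua–Pickrell sum rules of Gamboa, Nagel and Rouault [12], derived here by the Poisson–Jensen method of Killip and Simon [13]. Inequality (20) comes from trace formulas of Camassa–Holm type [14]. Superposing shifted inequalities is an idea of Aizenman and Lieb [8]. The new steps are the reduction (8)–(10), the saturation argument (14), and the choice of curves along which the sum rules are integrated.

***Statement of the problem.*** Let $q_0,\dots,q_L$ be complex, let $q_n=0$ elsewhere, and put $C_n=e^{u_n}=(1+|q_n|^2)^{1/2}$. In the focusing reduction $r=-\bar q$, the recursion of [3] gives the reflection coefficient $\alpha^+=k^{-L-1}B_L/A_L$, where
$$A_n=A_{n-1}-\bar q_nB_{n-1},\qquad B_n=k(B_{n-1}+q_nA_{n-1}),\qquad A_{-1}=1,\quad B_{-1}=0. \tag{1}$$
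The solitons are the zeros $k_j$ of $A_L$ in $|k|<1$, counted with multiplicity. We write
$$|k_j|=e^{-2\eta_j}, \tag{2}$$
so that the $j$-th soliton, taken alone, has amplitude $\sinh2\eta_j$.

**Theorem 1.** *Let $f\in C^2[0,\infty)$ satisfy $f(0)=f''(0)=0$ and $f'(0)\ge0$, with $f''$ nonnegative and convex. Then*
$$\sum_jf(\eta_j)\le\sum_nG_f(|q_n|),\qquad G_f(q)=\frac1\pi\int_0^{\operatorname{arsinh}q}f'(t)\arccos\frac{\cosh t}{\sqrt{1+q^2}}\,dt. \tag{3}$$
*The function $G_f$ cannot be lowered at any $q>0$. In particular,*
$$\sum_j\sinh2\eta_j\le\frac12\sum_n|q_n|^2,\qquad \sum_j\eta_j^\gamma\le L_\gamma\sum_n(\operatorname{arsinh}|q_n|)^{\gamma+1}\quad(\gamma\ge3), \tag{4}$$
*with the optimal constants $1/2$ and $L_\gamma=\frac\gamma\pi\int_0^1x^{\gamma-1}\sqrt{1-x^2}\,dx$.*

The continuous problem is $\psi_1'=-i\zeta\psi_1+q\psi_2$, $\psi_2'=i\zeta\psi_2-\bar q\psi_1$. Let $\zeta_j$ be its eigenvalues in the upper half plane, with multiplicity.

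**Theorem 2.** *For every $\gamma\ge1$ and every complex $q\in L^1\cap L^{\gamma+1}(\mathbb R)$,*
$$\sum_j(\operatorname{Im}\zeta_j)^\gamma\le L_\gamma\int|q|^{\gamma+1}dx, \tag{5}$$
*and $L_\gamma$ is optimal.*

For example, $L_1=1/4$ and $L_3=3/16$.

We shall use $u=\log C$, with $C=\sqrt{1+q^2}$, as the variable of $G_f$. Differentiating (3) and integrating by parts gives
$$\frac{dG_f}{du}=\frac1\pi\int\frac{f'(t)\cosh t\,dt}{\sqrt{q^2-\sinh^2t}}=\frac{f'(0)}2+\frac1\pi\int f''(t)\arccos\frac{\sinh t}q\,dt,$$
$$\frac{d^2G_f}{du^2}=\frac{C^2}{\pi q^2}\int\frac{f''(t)\sinh t\,dt}{\sqrt{q^2-\sinh^2t}}, \tag{6}$$
where the integrals run over $0<t<\operatorname{arsinh}q$. Thus $f=\eta$ gives $G_f=u/2$, and $f=\sinh2\eta$ gives $G_f=q^2/2$.

***Reduction to singular values.*** Divide $A_{n-1}$ and $B_{n-1}$ by $C_0\cdots C_{n-1}$, and call the results $h_n$ and $v_n$. Then (1) becomes
$$h_n=C_nh_{n+1}+\bar q_nv_n,\qquad v_{n+1}=k(C_nv_n+q_nh_{n+1}),\qquad h_0=1,\quad v_0=0.$$
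For $t\ge0$ and $\rho=e^{-t}$, define an upper triangular matrix $W_t$ on $\mathbb C^{L+1}$ by
$$(W_tv)_n=C_nv_n+\rho q_n\chi_{n+1},\qquad \chi_n=\rho C_n\chi_{n+1}+\bar q_nv_n,\qquad\chi_{L+1}=0. \tag{7}$$

Let $S$ be the truncated shift, $(Sv)_n=v_{n-1}$ and $(Sv)_0=0$. Since $h_{L+1}$ is a constant multiple of $A_L$, the vector $v(k)=(v_0,\dots,v_L)$ satisfies
$$(1-kSW_0)\,v(k)=kA_L(k)\,e$$
with a fixed vector $e$. Also $v(k_j)\ne0$, since otherwise $h_0=0$. Multiplying by the adjugate matrix shows that $\det(1-kSW_0)$ vanishes at $k_j$ to at least the order of $A_L$.

Conjugation by $\operatorname{diag}(\rho^{-n})$ turns $W_0$ into $W_t$ and $S$ into $S/\rho$. Hence $SW_t$ has the eigenvalues $\rho/k_j$, of modulus $e^{2\eta_j-t}$.

By Weyl's inequality [15], a product of $m$ eigenvalue moduli is at most the product of the $m$ largest singular values. We apply it to the solitons with $\eta_j>t$ and use $\|S\|\le1$. If $\sigma_j$ are the singular values of $W_t$, and $\nu(t,\tau)$ is the number of them above $e^\tau$, this gives
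$$2\sum_j(\eta_j-t)_+\le\sum_j(\log\sigma_j-t)_+=\int_t^\infty\nu(t,\tau)\,d\tau. \tag{8}$$

From (7),
$$|(W_tv)_n|^2-|v_n|^2=|\chi_n|^2-\rho^2|\chi_{n+1}|^2.$$
At $t=0$ this implies that all $\sigma_j\ge1$. Their product is $\prod C_n$, so (8) yields $2\sum\eta_j\le\sum u_n$. This is the trace inequality, that is, (3) for $f=\eta$.

Now let $t>0$, and continue $\chi$ to $n<0$ by (7). Then $\chi=R\bar qv$ in $\ell^2(\mathbb Z)$, where $R=(1-\rho T^*)^{-1}$ and $(T\psi)_{n+1}=C_n\psi_n$. Summing the last identity gives
$$W_t^*W_t=1+(1-\rho^2)\,qR^*R\bar q .$$
The operators $qR^*R\bar q$ and $R|q|^2R^*$ have the same nonzero eigenvalues. Therefore $\nu(t,\tau)$ is the positive index of the form
$$(1-\rho^2)\|q\psi\|^2-(e^{2\tau}-1)\|(1-\rho T)\psi\|^2,$$
meaning the largest dimension of a subspace on which the form is positive definite. The phases have disappeared.

Use $\|q\psi\|^2=\|T\psi\|^2-\|\psi\|^2$ and divide by $\rho(e^{2\tau}-1)$. The form becomes
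$$2\operatorname{Re}\langle\psi,T\psi\rangle-(\cosh t+\sinh t\coth\tau)\|\psi\|^2-(\cosh t-\sinh t\coth\tau)\|T\psi\|^2 .$$
Replace $\tau\in(t,\infty)$ by $s\in(t,\infty)$ through
$$\tanh s=\tanh t\coth\tau,\qquad\Big|\frac{d\tau}{ds}\Big|=\frac{\sinh t\cosh t}{\cosh^2s-\cosh^2t}. \tag{9}$$
The two brackets equal $Xe^{s}$ and $Xe^{-s}$, with $X=\cosh t/\cosh s$.

For a real sequence $w$, let $(T_w\psi)_{n+1}=e^{w_n}\psi_n$, and let $N_w(X)$ be the positive index of
$$\mathcal Q_X(\psi)=2\operatorname{Re}\langle\psi,T_w\psi\rangle-X\big(\|\psi\|^2+\|T_w\psi\|^2\big).$$
We have proved that
$$\nu(t,\tau)=N_w(X),\qquad w_n=u_n-s. \tag{10}$$
At fixed $s$, this is a self-adjoint eigenvalue problem in $X$.

***Saturated sum rule.*** Fix $\lambda>0$ and put $X_0=1/\cosh\lambda$. Let $\Gamma_\lambda$ be the $C^1$ function that vanishes for $w\le-\lambda$, is affine with slope $2\tanh\lambda$ for $w\ge\lambda$, and satisfies
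$$\Gamma_\lambda(w)=\log\frac{\cosh w}{\cosh\lambda}+(w+\lambda)\tanh\lambda\qquad(|w|\le\lambda). \tag{11}$$
We claim that, if $w_n$ equals a constant $w_\infty\le-\lambda$ outside a finite set, then
$$H(w):=2\int_{X_0}^1N_w(X)\frac{\sqrt{X^2-X_0^2}}{1-X^2}\,dX\le\sum_n\Gamma_\lambda(w_n). \tag{12}$$
The proof has two steps.

*(a) Reduction to $|w_n|\le\lambda$.* We have
$$2\mathcal Q_X(\psi)=(1-X)\|(1+T_w)\psi\|^2-(1+X)\|(1-T_w)\psi\|^2 .$$
Hence $N_w(\tanh\xi)$ counts, in the min–max sense, the singular values above $e^\xi$ of the bounded operator
$$\Xi=(1+T_w)(1-T_w)^{-1}.$$
It is lower triangular with unit diagonal, and $\Xi_{nm}=2\exp(w_m+\dots+w_{n-1})$ for $n>m$.

Let $\Xi_I$ be its block on a finite interval $I$, with singular values $s_1\ge s_2\ge\dots$. Define $H_I$ as in (12), but counting the $s_j$. As $I$ grows these counts increase to $N_w$, by strong convergence, so $H_I\uparrow H$. Since $dX=(1-X^2)\,d\xi$, an integration by parts gives
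$$H_I=\int\sum_j(\log s_j-\xi)_+\,dm(\xi),\qquad m(\xi)=2(\tanh^2\xi-X_0^2)_+^{1/2},\quad\xi>0. \tag{13}$$
The measure $dm$ is positive and has total mass $2\tanh\lambda$.

The matrix $\Xi_I$ is a product of bidiagonal matrices with nonnegative entries. By the Cauchy–Binet formula, all its minors are nonnegative [16]. The entries containing $w_l$ form the block $m\le l<n$, which has rank at most one and is proportional to $e^{w_l}$. Every minor therefore has the form $c_0+c_1e^{w_l}$, with $c_0,c_1\ge0$.

Raising $w_l$ by $\delta$ thus multiplies every minor by a factor in $[1,e^\delta]$. The product $s_1\cdots s_p$ is the norm of the matrix of minors of order $p$, and the norm of a nonnegative matrix is monotone in its entries. So this product is also multiplied by a factor in $[1,e^\delta]$. Consequently
$$\sum_j(\log s_j-\xi)_+=\max_{p\ge0}\,\big[\log(s_1\cdots s_p)-p\xi\big]$$
rises by an amount in $[0,\delta]$, and by (13) $H_I$ rises by an amount in $[0,2\delta\tanh\lambda]$.

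Let $\tilde w_n$ be the point of $[-\lambda,\lambda]$ nearest to $w_n$. Changing the entries one at a time, and then letting $I\uparrow\mathbb Z$, we get
$$H(w)\le H(\tilde w)+2\tanh\lambda\sum_n(w_n-\lambda)_+ . \tag{14}$$
The function $\Gamma_\lambda$ obeys the same relation with equality. We may therefore assume that $|w_n|\le\lambda$ for all $n$, and that $w_n=-\lambda$ outside a finite set.

*(b) The sum rule.* With $r_n=e^{w_n}$, the eigenvalue equation of $\mathcal Q_X$ is
$$X(1+r_n^2)\psi_n=r_{n-1}\psi_{n-1}+r_n\psi_{n+1}.$$
This is a Jacobi problem with essential spectrum $[-X_0,X_0]$. Its eigenvalues are simple and symmetric about $0$. Those above $X_0$, denoted by $X_j$, are less than $1$, because $\mathcal Q_1(\psi)=-\|(1-T_w)\psi\|^2$.

Put $X=X_0(z+1/z)/2$ and $\omega=z^2$. Take the solution equal to $z^n$ for $n\gg0$. For $n\ll0$ it equals $az^n+a'z^{-n}$. Backward recursion shows that $z^{-n}\psi_n$ is a polynomial in $\omega$, and hence so is $(1-\omega)a$. Constancy of the Wronskian gives $|a|\ge1$ on $|\omega|=1$.

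The zeros of $a$ in the disc are the points $\omega_j$ corresponding to the $X_j$. They lie in $(\omega_*,1)$, where $\omega_*=e^{-2\lambda}$ corresponds to $X=1$. Two values of $a$ are explicit:
$$\log a(0)=\sum_n\log\frac{\cosh w_n}{\cosh\lambda},\qquad\log a(\omega_*)=-\sum_n(w_n+\lambda).$$
The first is the leading order of the recursion as $X\to\infty$. The second holds because, at $X=1$, the solution satisfies $\psi_{n+1}=r_n\psi_n$.

Apply the Poisson–Jensen formula at $0$ and at $\omega_*$. The Poisson kernel at $\omega_*$ is at most $(1+\omega_*)/(1-\omega_*)=\coth\lambda$, and $\log|a|\ge0$ on the circle. Therefore
$$\sum_jF(\omega_j)\le\log a(0)-\tanh\lambda\,\log a(\omega_*)=\sum_n\Gamma_\lambda(w_n), \tag{15}$$
where
$$F(\omega)=\log\omega-\tanh\lambda\,\log\frac{\omega-\omega_*}{1-\omega\omega_*}.$$
Here $F(1)=0$, and
$$\omega F'(\omega)=-\frac{\omega_*(1-\omega)^2}{(\omega-\omega_*)(1-\omega\omega_*)}=-\frac{X^2-X_0^2}{1-X^2},\qquad\frac{d\omega}\omega=-\frac{2\,dX}{\sqrt{X^2-X_0^2}} .$$
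Hence $dF/dX=2\sqrt{X^2-X_0^2}/(1-X^2)$. So $F(\omega_j)>0$ and $\sum_jF(\omega_j)=H(w)$, which proves (12).

***Discrete inequality.*** For $c\ge1$, define $f_c$ by $f_c(0)=f_c'(0)=0$ and
$$f_c''(t)=\varphi_c(t):=\big(1-c^2/\cosh^2t\big)_+^{1/2}.$$
We first prove (3) for $f_c$. Multiply (8) by $\varphi_c(t)/2$, integrate in $t$, and use (9) and (10). At fixed $s$, with $X_0=c/\cosh s$,
$$\varphi_c(t)\Big|\frac{d\tau}{ds}\Big|\,dt=\frac{\sqrt{X^2-X_0^2}}{1-X^2}\,dX .$$
This is the weight in (12), with $\lambda=\lambda(s)$ given by $\cosh\lambda=\cosh s/c$. Since $w_\infty=-s\le-\lambda$, we obtain
$$\sum_jf_c(\eta_j)\le\sum_n\tilde G(u_n),\qquad\tilde G(u)=\frac14\int_{\operatorname{arcosh}c}^\infty\Gamma_{\lambda(s)}(u-s)\,ds. \tag{16}$$

It remains to identify $\tilde G$. We have $\tilde G(0)=\tilde G'(0)=0$. The second derivative $\Gamma_\lambda''(w)$ equals $\operatorname{sech}^2w$ for $|w|<\lambda$ and vanishes elsewhere. The condition $|u-s|<\lambda(s)$ reads $c\cosh(s-u)<\cosh s$, or equivalently
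$$\tanh(s-u)>\frac{c-\cosh u}{\sinh u}.$$
Integrating $\operatorname{sech}^2(s-u)$ over this range gives
$$\tilde G''(u)=\frac{(e^u-c)_+}{4\sinh u}=\frac{C(C-c)_+}{2q^2}.$$
On the other hand, (6) with $y=\cosh t$ gives, for $C>c$,
$$\frac{d^2G_{f_c}}{du^2}=\frac{C^2}{\pi q^2}\int_c^C\frac{\sqrt{y^2-c^2}}{y\sqrt{C^2-y^2}}\,dy=\frac{C(C-c)}{2q^2},$$
and zero for $C\le c$. The initial values also agree, so $\tilde G=G_{f_c}$. Thus (3) holds for $f_c$.

Both sides of (3) are linear in $f$, and the case $f=\eta$ is settled. It suffices to write $f''$ as a positive superposition of the $\varphi_c$. A nonnegative convex function vanishing at $0$ is a positive superposition of the functions $(t-t_0)_+$, with $t_0\ge0$.

Let $\ell_c(t)=\operatorname{arcosh}(\cosh t/c)$ when $\cosh t>c$, and $\ell_c(t)=0$ otherwise. Direct integration gives
$$\ell_c=\varphi_c+\int_c^\infty\varphi_{c'}\,\frac{dc'}{c'} .$$
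This covers $t_0=0$, since $\ell_1(t)=t$. For $t_0>0$ and $c_0=\cosh t_0$,
$$(t-t_0)_+=\frac{\sinh t_0}\pi\int_{c_0}^\infty\frac{\ell_c(t)\,d(c^2)}{(c^2-1)\sqrt{c^2-c_0^2}} .$$
To check this identity, differentiate in $t$ and use
$$\int_{y_0}^{y_1}\frac{dy}{(y-1)\sqrt{(y_1-y)(y-y_0)}}=\frac{\pi}{\sqrt{(y_1-1)(y_0-1)}} .$$
This completes the proof of (3), and of the first inequality in (4).

For the second inequality in (4), put $\alpha=\operatorname{arsinh}q$ and $y=\sqrt{\alpha^2-t^2}$. If $y<\pi/2$, then with $d_j=(j-\frac12)^2\pi^2$,
$$\cosh\alpha\cos y=\prod_{j\ge1}\Big(1+\frac{\alpha^2}{d_j}\Big)\Big(1-\frac{y^2}{d_j}\Big)\le\prod_{j\ge1}\Big(1+\frac{t^2}{d_j}\Big)=\cosh t .$$
Thus $\arccos(\cosh t/\cosh\alpha)\le y$, which is also clear when $y\ge\pi/2$. For $f=\eta^\gamma$ this gives $G_f(q)\le L_\gamma\alpha^{\gamma+1}$, and the ratio of the two sides tends to $1$ as $q\to0$. Optimality is proved in the first example below.

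***Continuous counterpart.*** The eigenvalues $\zeta_j$ are the zeros of the scattering coefficient $a(\zeta)$, which converges locally uniformly when $q$ converges in $L^1$. By Hurwitz's theorem and Fatou's lemma, it is enough to prove (5) for a step function $q$ supported in an interval $[x_0,x_1]$. Write $\eta_j=\operatorname{Im}\zeta_j$.

The Jost solution $(h,v)=e^{i\zeta x}(\psi_1,\psi_2)$ satisfies
$$h'=qv,\qquad v'=2i\zeta v-\bar qh,\qquad h(x_0)=1,\quad v(x_0)=0,\quad h(x_1)=a(\zeta).$$
Eliminate $h$ and put $\phi=e^{tx}v$, with $t>0$. This gives
$$(\mathcal D+t+2i\zeta)\phi=a(\zeta)\,\bar qe^{tx},\qquad\mathcal D\phi=-\phi'+\bar q(x)\int_x^{x_1}e^{-t(y-x)}q(y)\phi(y)\,dy .$$
Differentiating in $\zeta$ shows that a zero of $a$ of order $m$ yields a Jordan chain of $\mathcal D$ of length $m$. The corresponding eigenvalue has real part $2\eta_j-t$.

Since $\phi(x_0)=0$, we have $\operatorname{Re}\langle\phi,\mathcal D\phi\rangle\le t\langle\phi,K\phi\rangle$, where $K=\bar q(-d^2/dx^2+t^2)^{-1}q$. Take the trace on the span of the chains with $\eta_j>t$. Then
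$$2\sum_j(\eta_j-t)_+\le t\operatorname{Tr}(K-1)_+=t\int_0^1\mathcal N(t^2,g|q|^2)\,\frac{dg}{g^2}. \tag{17}$$
Here $\mathcal N(E,V)$ is the number of eigenvalues of $-d^2/dx^2-V$ below $-E$, and the equality is the Birman–Schwinger principle. Since $t\operatorname{Tr}K=\frac12\int|q|^2$, letting $t\to0$ settles $\gamma=1$.

For $\gamma>1$, put $p=\gamma/2$ and integrate (17) against $t^{\gamma-2}dt$:
$$\sum_j\eta_j^\gamma\le p\big(p-\tfrac12\big)\int_0^1\!\!\int_0^\infty\mathcal N(E,g|q|^2)\,E^{p-1}dE\,\frac{dg}{g^2}. \tag{18}$$
Define the phase-space count
$$\mathcal N_{\rm cl}(E,V)=\frac1\pi\int(V-E)_+^{1/2}dx,\qquad\text{so that}\qquad p\int_0^\infty\mathcal N_{\rm cl}(E,V)E^{p-1}dE=L_\gamma\int V^{p+1/2}dx. \tag{19}$$
With $\mathcal N_{\rm cl}$ in place of $\mathcal N$, the right side of (18) is exactly the right side of (5). We must show that this replacement does not decrease it.

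For $p\ge3/2$, the theorem of Lieb–Thirring and Aizenman–Lieb [8] states that $p\int\mathcal N(E,V)E^{p-1}dE\le L_\gamma\int V^{p+1/2}$. It applies for each $g$.

For $1/2<p<3/2$ we integrate along slanted lines in the $(g,E)$ plane instead. We claim that, for $b>0$ and a compactly supported step function $U\ge0$,
$$\int_0^b\mathcal N\big(E,(1-E/b)U\big)\frac{\sqrt E\,dE}{(1-E/b)^2}\le\int_0^b\mathcal N_{\rm cl}\big(E,(1-E/b)U\big)\frac{\sqrt E\,dE}{(1-E/b)^2}. \tag{20}$$
By scaling, take $b=1$. The substitution $y=E/(1-E)$ evaluates the right side:
$$\frac1\pi\int dx\int_0^{U}\frac{\sqrt{y(U-y)}}{1+y}\,dy=\frac12\int\big(\sqrt{1+U}-1\big)^2dx .$$

Let $\psi$ solve $-\psi''+\kappa^2\psi=(1-\kappa^2)U\psi$ and equal $e^{\kappa x}$ on the left. Let $D(\kappa)$ be the coefficient of $e^{\kappa x}$ on the right. The function $\kappa D$ is entire of exponential type. On the imaginary axis, $|D|\ge1$, and $D$ is bounded away from the origin because $U$ is a step function.

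At a zero of $D$ with $\operatorname{Re}\kappa>0$,
$$\int(|\psi'|^2+|\psi|^2)=(1-\kappa^2)\int(1+U)|\psi|^2 .$$
So these zeros $\kappa_j$ lie in $(0,1)$, and there are finitely many. The Birman–Schwinger eigenvalues of this equation are simple and decrease to $0$ as $\kappa\uparrow1$. Hence $\mathcal N(E,(1-E)U)\le\#\{j:\kappa_j^2>E\}$.

Nevanlinna's representation in a half plane [17] gives, for $\kappa>0$,
$$\log|D(\kappa)|=\sum_j\log\Big|\frac{\kappa-\kappa_j}{\kappa+\kappa_j}\Big|+\beta\kappa+\frac\kappa\pi\int_{\mathbb R}\frac{\log|D(iy)|}{y^2+\kappa^2}\,dy,\qquad\beta=\lim_{\kappa\to\infty}\frac{\log D(\kappa)}\kappa. \tag{21}$$
To bound $\beta$, take $\kappa>1$. Then $\mu=\psi'/\psi$ is positive, tends to $\kappa$ at both ends, and solves $\mu'+\mu^2=Z$, with $Z=\kappa^2+(\kappa^2-1)U$. Therefore $2\mu\ge2\sqrt Z-\mu'/\mu$, and
$$\log D=\int(\mu-\kappa)\,dx\ge\int(\sqrt Z-\kappa)\,dx,\qquad\text{so}\qquad\beta\ge\int(\sqrt{1+U}-1)\,dx .$$

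First-order perturbation theory gives $D(1)=1$ and $D'(1)=\int U$. Multiply (21) by $\kappa$ and differentiate at $\kappa=1$:
$$\int U\,dx=\sum_j\Big[\frac{2\kappa_j}{1-\kappa_j^2}-\log\frac{1+\kappa_j}{1-\kappa_j}\Big]+2\beta+\frac2\pi\int_{\mathbb R}\frac{y^2\log|D(iy)|}{(1+y^2)^2}\,dy .$$
The bracket equals $2\int_0^{\kappa_j^2}\sqrt E\,(1-E)^{-2}dE$, and the last integral is nonnegative. Moreover $\int U-2\beta\le\int(\sqrt{1+U}-1)^2$. This proves (20).

Finally, take $U=g_1|q|^2$ in (20) and integrate against the positive measure
$$b^{p-5/2}\,g_1^{-p-1/2}(1-g_1)^{p-3/2}\,db\,dg_1,\qquad b>0,\quad0<g_1<1 .$$
Change variable from $b$ to $g=g_1(1-E/b)$. On both sides, the weight of the point $(g,E)$ becomes
$$\frac{E^{p-1}}{g^2}\int_g^1(g_1-g)^{1/2-p}(1-g_1)^{p-3/2}\,dg_1=\frac{E^{p-1}}{g^2}\,\mathrm B\big(\tfrac32-p,\,p-\tfrac12\big).$$
The beta function is finite precisely for $1/2<p<3/2$. Up to this constant, the weight is that of (18), and (5) follows.

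For optimality, take $q=M\operatorname{sech}x$. Its eigenvalues have imaginary parts $M-\frac12,M-\frac32,\dots$, as long as these are positive [18]. The right side of (5) equals $M^{\gamma+1}/(\gamma+1)$, and the left side is asymptotic to it as $M\to\infty$. Theorem 2 is proved.

***1st Example: constant data.*** Let $q_n=q>0$ on $M=L+1$ sites. Put $k=e^{-2t}$ and $\cos\theta(t)=\cosh t/C$, for $0<t<\operatorname{arsinh}q$. The matrix of one step of (1), divided by $Ce^{-t}$, has determinant $1$ and trace $2\cos\theta$. Hence
$$A_L=(Ce^{-t})^M\,\frac{e^tC^{-1}\sin M\theta-\sin(M-1)\theta}{\sin\theta}.$$
At $\theta=m\pi/M$ this has the sign $(-1)^m$. So at least $M\theta(t)/\pi-2$ solitons have $\eta_j>t$. Integrating against $f'(t)\,dt$ and comparing with (3),
$$\lim_{M\to\infty}\frac1M\sum_jf(\eta_j)=G_f(q).$$
Thus $G_f$ cannot be lowered at any amplitude, and the constants in (4) are optimal. This completes Theorem 1.

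***2nd Example: two distant points.*** If only $q_0$ and $q_L$ are nonzero, then $A_L=1-q_0\bar q_Lk^L$. For $|q_0q_L|>1$ there are $L$ solitons, each with $\eta_j=\log|q_0q_L|/(2L)$. When $0\le\gamma<1$, the sum $\sum_j\eta_j^\gamma$ is unbounded as $L\to\infty$. No sum over sites to which empty sites contribute nothing can therefore control such a moment, or the total number of solitons.

The number of solitons above a given size is controlled. The choice $f=(\eta-t_0)_+^3$ in (3) gives
$$\#\{j:\eta_j\ge t_1\}\le(t_1-t_0)^{-3}\sum_nG_f(|q_n|),\qquad0\le t_0<t_1,$$
and only the samples with $|q_n|>\sinh t_0$ contribute.

***Conclusion.*** Inequality (3) bounds the soliton content of a record from its intensities alone, in one pass and without root finding. It extends to summable data, because $A_L$ then converges uniformly in the disc. Under the integrable flow the $\eta_j$ are conserved, so (3) and (5) also give lower bounds on the norms of the solution at all times.

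On the lattice we have proved the sharp bound for the moment $\gamma=1$ and for all $\gamma\ge3$. For $1<\gamma<3$ we have proved it only for the continuous problem, and the exact lattice inequality in that range remains open.
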